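\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\check R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\title{Drude weights of integrable spin chains with random interactions at arbitrary temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the spin and energy Drude weights of Yang-Baxter integrable chains depend on random inhomogeneities. At every non-zero temperature and for any stationary ergodic disorder, we prove that the disorder enters only through an averaged density of states, as predicted by generalized hydrodynamics. The proof uses neither the Bethe Ansatz nor a hydrodynamic assumption. It follows that a disordered chain is an ideal conductor if and only if the clean chain is, and that its Drude weight is at most twice the clean one. For the XXZ chain of Essler, van den Berg and Gritsev this gives ballistic energy transport at all such temperatures, with a Drude weight that tends to twice the clean value at strong disorder. At infinite temperature it gives ballistic spin transport for $|\Delta|<1$ and every disorder distribution, including at zero magnetization.
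\end{abstract}
\maketitle

\section{Introduction}
Uncorrelated disorder suppresses transport in one dimension. Free particles undergo Anderson localization \cite{PWA}, and strongly disordered interacting systems are widely expected to be many-body localized \cite{BAA}. Correlated disorder can behave differently, as the random dimer model shows \cite{DWP}. Interacting chains with correlated disorder are obtained by giving the sites of a Yang-Baxter integrable model random inhomogeneities \cite{AJ,KZ}. Essler, van den Berg and Gritsev \cite{EBG} analyzed transport in such an XXZ chain. From Mazur's inequality they obtained positive Drude weights at infinite temperature. For spin, their bound requires a non-zero magnetization and a disorder distribution that is not fine-tuned. They also argued, from generalized hydrodynamics (GHD) \cite{CDY,BCDF,IN,DS}, that in any model of this type the disorder acts only through the total density of states. Agrawal, Gopalakrishnan and Vasseur \cite{AGV} developed the hydrodynamics of the free fermion point. They found that it is the inverse velocity which is averaged over the disorder, and expected the same in the presence of interactions. Bethe Ansatz hydrodynamics has since been applied to single impurities \cite{RC} and to random integrable circuits \cite{WLZY}. Much is now established rigorously for the clean chain \cite{ZNP,PI,Prosen,Takasan}. For the interacting disordered chain we know of no rigorous result on Drude weights beyond the bounds of Ref.~\onlinecite{EBG}.

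In this work we prove an exact formula, Eq.~\eqref{main}, for the disorder dependence of the Drude weights. It holds at all non-zero temperatures and all fields, for any distribution of the inhomogeneities, and for any regular unitary R-matrix with bounded derivatives. We obtain it from the variance of the charge transferred between two cuts through the chain. By the Yang-Baxter equation this variance depends only on which inhomogeneities separate the cuts, and not on their order. We show that at large scales it becomes an $L^1$ norm. The functions representing this norm take the place of the quasiparticle data of GHD.

The freedom to reorder inhomogeneities is Baxter's $Z$-invariance \cite{Baxter}. The variance of the transfer across one cut is related to Euler-scale correlations in Ref.~\onlinecite{DS}, and generalized limits were used for Euler-scale correlations in Ref.~\onlinecite{Doyon}. Ref.~\onlinecite{Takasan} uses the action of commuting transfer matrices on currents to bound transport in the clean chain. To our knowledge the $L^1$ representation and its application to disorder are new.

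\section{The Model}
The chain of Ref.~\onlinecite{EBG} has the Hamiltonian $H=\sum_jh_j$ with
\begin{align}
h_j=\frac{1}{\sin^2\eta+\sinh^2\xi}\Big\{&\sin^2\eta\cosh\xi\,\big([\vec\sigma_{2j-1}\cdot\vec\sigma_{2j}]_{\Delta_\xi}+[\vec\sigma_{2j}\cdot\vec\sigma_{2j+1}]_{\Delta_\xi}\big)
+\cos\eta\sinh^2\xi\,(\vec\sigma_{2j-1}\cdot\vec\sigma_{2j+1}-1)\nonumber\\
&+\sin\eta\sinh\xi\,\big[\cos\eta\,(\sigma^x_{2j}T^x_j+\sigma^y_{2j}T^y_j)+\cosh\xi\,\sigma^z_{2j}T^z_j\big]\Big\}.
\label{Hamil}
\end{align}
Here $\xi=\xi_{2j}$, $\Delta_\xi=\cos\eta/\cosh\xi$, $\vec T_j=\vec\sigma_{2j-1}\times\vec\sigma_{2j+1}$ and $[\vec\sigma_x\cdot\vec\sigma_y]_\Delta=\sigma^x_x\sigma^x_y+\sigma^y_x\sigma^y_y+\Delta(\sigma^z_x\sigma^z_y-1)$. For $\xi_{2j}=0$ this is the clean XXZ chain with $\Delta=\cos\eta$, $0<\eta<\pi$. We allow the $\xi_{2j}$ to be any stationary ergodic sequence of real numbers. We write $P$ for their one-site distribution and $\E$ for the disorder average. No moment condition is imposed. The standard example is that of independent variables with the flat distribution $P_W$ on $[-W,W]$.

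The model is built from
\be
\R(\lambda)=\begin{pmatrix}1&0&0&0\\0&c&b&0\\0&b&c&0\\0&0&0&1\end{pmatrix},\qquad
b=\frac{\sinh\lambda}{\sinh(\lambda+i\eta)},\qquad c=\frac{i\sin\eta}{\sinh(\lambda+i\eta)} .
\label{Rmat}
\ee
Until Sec.~\ref{sec:energy} we use only the following properties. For real $\lambda$ the matrix $\R(\lambda)$ is unitary and has bounded first and second derivatives. It satisfies $\R(0)=1$, $\R(-\lambda)=\R(\lambda)^\dagger$ and
\be
\R_{12}(\lambda)\R_{23}(\lambda+\mu)\R_{12}(\mu)=\R_{23}(\mu)\R_{12}(\lambda+\mu)\R_{23}(\lambda).
\label{YBE}
\ee
It also commutes with $s\otimes1+1\otimes s$ for a Hermitian one-site operator $s$, here $s=\sigma^z$. Our results therefore apply to any such matrix on $\mathbb C^d\otimes\mathbb C^d$, with $s=0$ if there is no conserved spin. Examples are the isotropic limit $b=\lambda/(\lambda+i)$, $c=i/(\lambda+i)$, and the easy-axis chain obtained from $\eta\to i\eta$, $\lambda\to i\lambda$.

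\subsection{Conservation laws for arbitrary inhomogeneities}
We need to place inhomogeneities on arbitrary sites. A \emph{word} is a real sequence $w=(w_x)_{x\in\mathbb Z}$ such that, for some $r$, every $r$ consecutive sites contain a zero. We call the $w_x$ letters. For $y<x$ with $w_y=0$ let
\be
V_{y,x}(\mu)=\R_{x-1,x}(\mu-w_x)\cdots\R_{y,y+1}(\mu-w_{y+1}),\qquad
\sum_{z=y+1}^xe_z(w)=i\gamma\,V_{y,x}(0)^\dagger\,\partial_\mu V_{y,x}(0).
\label{dens}
\ee
The real constant $\gamma$ sets the energy scale. It equals $2\sin\eta$ for \eqref{Rmat}, $2$ in the isotropic limit and $2\sinh\eta$ in the easy-axis case. Equation \eqref{dens} defines Hermitian, uniformly bounded energy densities $e_x(w)$ that are supported on $[x-r,x]$ and do not depend on $y$. We set $H(w)=\sum_xe_x(w)$. The word $w_{2j}=\xi_{2j}$, $w_{2j+1}=0$ has $r=2$ and gives $h_j=e_{2j}+e_{2j+1}$. These facts are checked in Appendix~\ref{app:R}.

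From now on $q_x$ stands for either $s_x$ or $e_x(w)$. The current through the bond $(x,x+1)$ is the local operator
\be
J_x=i\Big[\sum_{y\le x}q_y,\sum_{y>x}e_y\Big],\qquad i[H,q_x]=J_{x-1}-J_x .
\label{cont}
\ee
Let $w'$ be obtained from $w$ by exchanging the letters at $x$ and $x+1$, and let $\Gamma=\R_{x,x+1}(w_x-w_{x+1})$. In Appendix~\ref{app:R} we show that
\be
\Gamma q_y(w)\Gamma^\dagger=q_y(w')\quad(y\neq x,x+1),\qquad
\Gamma\big(q_x(w)+q_{x+1}(w)\big)\Gamma^\dagger=q_x(w')+q_{x+1}(w').
\label{cov}
\ee
A \emph{rearrangement} $w'$ of $w$ is the result of finitely many exchanges. The product $U_{w'w}$ of the corresponding gates depends only on $w$ and $w'$.

\subsection{Thermal states and Drude weights}
We work on the infinite chain and write $A(t)$ for the evolution under $H(w)$. Fix finite real $\beta$ and $h$. Let $\omega_w$ be the Gibbs (KMS) state of $\beta H(w)-h\sum_xs_x$. For Hermitian operators put
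\be
\langle A,B\rangle=\tfrac12\omega_w(AB+BA)-\omega_w(A)\omega_w(B),\qquad \|A\|_\omega^2=\langle A,A\rangle .
\ee
Besides the Lieb-Robinson bound \cite{LR} we use three known facts about chains with bounded finite-range interactions. None requires translation invariance.

(F1) The Gibbs state is unique \cite{Araki75,Kishimoto}. Hence it is stationary and is the limit of the Gibbs states of finite open chains. Moreover $U_{w'w}$, which maps $H(w)$ to $H(w')$, maps $\omega_w$ to $\omega_{w'}$.

(F2) Suppose that the generators of a sequence of such chains converge, on every local operator, to the generator of another such chain. Then $A(t)$ converges in norm and the Gibbs states converge weakly. This follows from (F1) and the stability of dynamics and KMS states under limits \cite{BR}.

(F3) For operators supported at distance $\ell$ from each other, $|\omega_w(AB)-\omega_w(A)\omega_w(B)|\le C\|A\|\|B\|e^{-c\sqrt\ell}$. The constants do not depend on the sizes of the supports, and depend on the word only through $r$. This is Theorem 1 of Ref.~\onlinecite{KK}, which is stated uniformly for finite chains.

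Unless they carry an index, $C$ and $c$ will denote positive constants that depend only on $\R,\gamma,s,\beta,h$. By (F3), a sum of $n$ uniformly bounded local operators of fixed range, placed on distinct sites of a word with $r=2$, has variance at most $Cn$.

The total current of $n$ two-site cells is $\mathcal J_n=2\sum_{k=1}^nJ_{2k+1}$. By the Lieb-Robinson bound, (F3) and the ergodic theorem, for almost every disorder realization
\be
\mathcal C(t)=\lim_{n\to\infty}\frac{\langle\mathcal J_n(t),\mathcal J_n\rangle}{2n}=2\sum_{k\in\mathbb Z}\E\langle J_{2k+1}(t),J_1\rangle .
\ee
This function is continuous and positive definite. The Drude weight is the mass of its Fourier transform at zero frequency,
\be
D=\lim_{t\to\infty}\frac1t\int_0^t\mathcal C(t')\,dt'=\lim_{t\to\infty}\frac{2}{t^2}\sum_{k\in\mathbb Z}\E\langle I_k(t),I_0(t)\rangle,\qquad I_k(t)=\int_0^tJ_{2k+1}(t')\,dt' .
\label{Ddef}
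\ee
The thermodynamic limit is taken first, and conventional powers of $\beta$ are omitted. Replacing $\mathcal J_n$ by the sum over all bonds adds a time derivative, by \eqref{cont}, and leaves $D$ unchanged.

\section{Disorder dependence of the Drude weights}
We now prove our main result. Fix $\R$, $\beta$, $h$ and the choice of spin or energy. \emph{There are a measure $\nu$ and $\nu$-integrable functions $\varepsilon$ and $p_\xi\ge0$, $\xi\in\mathbb R$, all independent of the disorder, such that for every stationary ergodic disorder with one-site distribution $P$}
\be
D=D(P)=2\int\frac{\varepsilon^2}{p_0+p_P}\,d\nu,\qquad p_P=\int p_\xi\,P(d\xi).
\label{main}
\ee
\emph{These functions satisfy}
\be
|\varepsilon|\le v\,p_0,\qquad \chi_\xi\equiv\|p_\xi\|_1\le C,\qquad \|p_\xi-p_{\xi'}\|_1\le C|\xi-\xi'|,
\label{props}
\ee
\emph{where $v$ is a multiple of the Lieb-Robinson velocity.} The norms are those of $L^1(\nu)$, and the integrand of \eqref{main} is zero where $\varepsilon=0$. In particular the clean chain has $D_0=\int\varepsilon^2p_0^{-1}d\nu$.

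Equation \eqref{main} has the form predicted in Ref.~\onlinecite{EBG}. In the notation used there, $\nu$ corresponds to $\sum_n\eta_n(1+\eta_n)^{-2}(q^{\rm eff}_A)^2d\lambda$, $\varepsilon$ to $\epsilon_n'/2\pi$, and $(p_0+p_P)/2$ to $\rho^{\rm tot}_n$. This correspondence is not used below.

\subsection{Charge transferred between two cuts}
Let $G$ be the group of finite integer combinations of symbols $[a]$, $a\in\mathbb R$. For $g\in G$ let $|g|$ be the sum of the absolute values of the coefficients. A \emph{cut} of $w$ is a pair $\alpha=(w',x)$, consisting of a rearrangement and a site. Its content, and the charge to its left, are
\be
g_\alpha=\sum_{-M<y\le x}[w'_y],\qquad Q_\alpha=U_{w'w}^\dagger\sum_{-M<y\le x}q_y(w')\,U_{w'w}.
\ee
Here $-M$ lies to the left of all cuts and exchanges under consideration. We let
\be
Q_\alpha(t)=Q_\alpha-\int_0^t\big(U_{w'w}^\dagger J_x(w')U_{w'w}\big)(t')\,dt' .
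\ee
Only differences of such quantities will occur. They do not depend on $M$, and by \eqref{cont} they evolve under $H(w)$ by a common shift of their time arguments.

Two cuts with the same content are related by exchanges that do not cross the cut. By \eqref{cov} they have the same $Q_\alpha(t)$. We claim that there is a function $N$ on $G\times\mathbb R$, the same for all words, such that
\be
\|Q_\alpha(t)-Q_{\alpha'}(t')\|_\omega^2=N(g_\alpha-g_{\alpha'},t-t').
\label{Ndef}
\ee
By stationarity we may take $t'=0$. Write $g_\alpha-g_{\alpha'}=g_+-g_-$ for the splitting into positive and negative parts. Let $\mathsf A$ and $\mathsf B$ be finite strings listing the letters of $g_+$ and $g_-$ in increasing order. Apart from these letters the two cuts have the same letters on their left and the same letters on their right, including infinitely many zeros on each side. For every $n$ we can therefore replace them by cuts with the same contents and of the form
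\be
\cdots0^n\,\mathsf A\,|\,\mathsf B\,0^n\cdots\qquad\text{and}\qquad\cdots0^n\,\mathsf B\,|\,\mathsf A\,0^n\cdots,
\ee
where the bar marks the cut and the dots agree in the two words. By (F1) we may evaluate the variance in the first of these words, with the bar translated to the origin. For large $n$ the local operators $Q_\alpha-Q_{\alpha'}$ and $J_0$ then no longer depend on $n$. By (F2) the variance converges to its value in the word $\cdots00\,\mathsf A\,\mathsf B\,00\cdots$. Since it does not depend on $n$, it equals that value. This proves \eqref{Ndef}, and shows that $N$ is a property of the clean chain with finitely many impurities.

Clearly $N(-z)=N(z)$ for $z=(g,t)$. Any finite subset of $G$ is, up to a common shift, a set of contents of cuts of a single word. For real $c_i$ with $\sum_ic_i=0$ we thus have
\be
-\tfrac12\sum_{i,k}c_ic_kN(z_i-z_k)=\Big\|\sum_ic_iQ_{\alpha_i}(t_i)\Big\|_\omega^2\ge0 .
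\label{cnd}
\ee
In other words $N$ is conditionally negative definite. In particular $\sqrt N$ obeys the triangle inequality.

In Appendix~\ref{app:est} we prove three estimates, in which $0<\delta\le1$ and $R\ge1$:
\begin{align}
N(g,t)&\le C(1+|g|+|t|),\label{E1}\\
N\Big(\sum_{i=1}^n([a_i]-[a]),0\Big)&\le C(1+\delta n)&&\text{if all }|a_i-a|\le\delta,\label{E2}\\
N\Big(\sum_{i=1}^m\big([a_i]-[\delta\lfloor a_i/\delta\rfloor]\big),0\Big)&\le CR^2\sqrt\delta\,n+o(n)&&\text{if }m\le n\text{ and all }|a_i|\le R.\label{E3}
\end{align}
The term $o(n)$ depends only on $n$, $R$ and $\delta$, besides the parameters of the model.

\subsection{Large-scale limit}
We do not know that $N(Lz)/L$ converges as $L\to\infty$, and we average over scales instead. For a bounded measurable function $F(L)$ let $\Lim F$ be the limit of $(\ln\Lambda)^{-1}\int_1^\Lambda F(L)\,dL/L$ as $\Lambda\to\infty$ along a fixed ultrafilter. This operation is linear, positive and invariant under rescaling of $L$. It agrees with the ordinary limit whenever that exists.

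For a finite \emph{real} combination $u=\sum_au_a[a]$ define
\be
\bar N(u,t)=\Lim_L\frac{N(\lfloor Lu\rfloor,Lt)}{L},
\ee
where each coefficient is rounded down. By \eqref{E1} and the triangle inequality, rounding errors change $\sqrt N$ by $O(1)$ and drop out of the limit. For the same reason $\bar N$ is continuous on finite-dimensional subspaces. It is even and conditionally negative definite. Because $\Lim$ is invariant under rescaling, it is also homogeneous of degree one.

We now use two classical results. First, on any finite-dimensional subspace $e^{-\bar N}$ is positive definite \cite{Schoenberg}, and so is the characteristic function of a symmetric stable law of index one. The exponent of such a law has the form $\int|z\cdot\theta|\,m(d\theta)$ with a finite measure $m$ \cite{ST}. Hence $\bar N$ is a seminorm. Second, a real normed space whose norm is conditionally negative definite embeds linearly and isometrically in some $L^1(\nu)$ \cite{BDK}. Denoting the images of $[a]$ and of the time direction by $p_a$ and $-\varepsilon$, we obtain
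\be
\bar N(u,t)=\int\Big|\sum_au_ap_a-t\varepsilon\Big|\,d\nu .
\label{L1}
\ee
The last two bounds in \eqref{props} follow from \eqref{E1} and \eqref{E2}.

It remains to show that the $p_a$ can be taken non-negative. Consider the word made of $n$ copies of $(0,a,\dots,a)$ followed by $n$ copies of $(0,a',\dots,a')$, with $k$ letters after each initial zero, and with zeros elsewhere. By (F3) the covariance of the charges in the two blocks is bounded by a constant $C_k$ independent of $n$. Their variances therefore add at order $n$, which gives
\be
\|2p_0+kp_a+kp_{a'}\|_1=\|p_0+kp_a\|_1+\|p_0+kp_{a'}\|_1 .
\ee
Dividing by $k$ and letting $k\to\infty$, we find $\|p_a+p_{a'}\|_1=\|p_a\|_1+\|p_{a'}\|_1$. Thus $p_ap_{a'}\ge0$ almost everywhere. Multiplying all the functions by one measurable sign does not affect \eqref{L1}, so we can arrange that $p_a\ge0$ for all rational $a$. By continuity in $L^1$ this extends to all $a$.

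\subsection{Disorder average}
In the disordered chain let $g_k$ be the content of the cut after site $2k+1$ minus that of the cut after site $1$. For $k>0$ this is $g_k=k[0]+\sum_{j=1}^k[\xi_{2j}]$. Put $\rho=p_0+p_P$. We show that for real $y$ and $\sigma\in\{0,\pm1\}$
\be
\Lim_t\frac{\E N(g_{\lfloor yt\rfloor},\sigma t)}{t}=\|y\rho-\sigma\varepsilon\|_1 .
\label{LLN}
\ee
By stationarity and evenness it suffices to take $y>0$. Fix $R$ and $\delta$. Let $\hat\xi=\delta\lfloor\xi/\delta\rfloor$ if $|\xi|\le R$, and $\hat\xi=0$ otherwise. Its distribution $\hat P$ has finite support, and we set $u=[0]+\sum_a\hat P(\{a\})[a]$.

The difference $g_k-\lfloor ku\rfloor$ is a sum of three terms. The first comes from rounding the letters with $|\xi|\le R$, and is controlled by \eqref{E3}. The second comes from replacing the other letters by zero. Its mean length $\E|\cdot|$ is at most $2kP(|\xi|>R)$. The third consists of the fluctuations in the number of times each value of $\hat\xi$ occurs. Its mean length is $o(k)$ by the ergodic theorem. Applying \eqref{E1} to the last two terms, we get
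\be
\limsup_{k\to\infty}\frac{\E N(g_k-\lfloor ku\rfloor,0)}{k}\le C\theta,\qquad\theta=R^2\sqrt\delta+P(|\xi|>R).
\ee
The triangle inequality also holds for $(\E N)^{1/2}$. Together with \eqref{E1} it shows that the left-hand side of \eqref{LLN} differs from $\bar N(yu,\sigma)=\|y(p_0+p_{\hat P})-\sigma\varepsilon\|_1$ by at most $C_y\sqrt\theta$. By \eqref{props} we have $\|p_{\hat P}-p_P\|_1\le C\delta+CP(|\xi|>R)$. Letting $\delta\to0$ and then $R\to\infty$ proves \eqref{LLN}.

\subsection{Long-time limit}
The integrated current $I_k(t)$ is the difference of the charges to the left of one cut at times $0$ and $t$. Polarization of \eqref{Ndef} gives the exact identity
\be
\langle I_k(t),I_0(t)\rangle=\tfrac12\big[N(g_k,t)+N(g_k,-t)\big]-N(g_k,0).
\label{pol}
\ee
For $t\ge1$ and $y\ge0$ define $\varphi_t(y)=t^{-1}\E\langle I_{\lfloor yt\rfloor}(t),I_0(t)\rangle$. Since $\|I_k(t)\|_\omega^2=N(0,t)\le Ct$, we have $|\varphi_t|\le C$. The summand of \eqref{Ddef} is even in $k$, so that
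\be
D=4\lim_{t\to\infty}\int_0^\infty\varphi_t(y)\,dy .
\label{Dphi}
\ee
Two properties allow us to take $\Lim$ under this integral.

(i) There is a $y_0$, a multiple of the Lieb-Robinson velocity, with the following property. For $k\ge y_0t/2$ the operators $I_0(t)$ and $I_k(t)$ can be approximated, with error $Cte^{-ck}$, by operators supported within $k/2$ of the respective cuts. By (F3) their covariance is then at most $Ct^2e^{-c\sqrt k}$. Hence $\varphi_t(y)\to0$ for $y\ge y_0$, and $\int_{y_0}^\infty|\varphi_t|\,dy\to0$.

(ii) The difference $I_k(t)-I_{k'}(t)$ is the change in the charge between the two cuts. Its variance is at most $C|k-k'|$. Therefore $|\varphi_t(y)-\varphi_t(y')|\le C(|y-y'|+1/t)^{1/2}$, and for large $t$ the integral over $[0,y_0]$ is uniformly approximated by Riemann sums.

From \eqref{LLN} and \eqref{pol} we find
\be
\Lim_t\varphi_t(y)=\int\Big(\frac{|y\rho-\varepsilon|+|y\rho+\varepsilon|}{2}-y\rho\Big)d\nu=\int\max(|\varepsilon|-y\rho,0)\,d\nu .
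\ee
By (i) this vanishes for $y\ge y_0$. Applied to the clean chain, where $\rho=2p_0$, this gives $|\varepsilon|\le vp_0$ with $v=2y_0$. The limit in \eqref{Dphi} exists and so equals its generalized limit. We conclude that
\be
D=4\int d\nu\int_0^\infty\max(|\varepsilon|-y\rho,0)\,dy=2\int\frac{\varepsilon^2}{\rho}\,d\nu .
\ee
This completes the proof of \eqref{main} and \eqref{props}. Generalized limits served only to construct $\nu$, $\varepsilon$ and $p_\xi$. The Drude weight itself is an ordinary limit.

\subsection{Ballistic profile}
The same functions describe the spreading of correlations. Let $n_k=q_{2k}+q_{2k+1}$ and $F_k=\E N(g_k,t)$. Polarization gives $\E\langle n_k(t),n_0\rangle=\frac12(F_{k+1}+F_{k-1}-2F_k)$. Take a smooth function $f$ of compact support and sum by parts twice. Using \eqref{LLN}, and \eqref{E1} to justify Riemann sums as in (ii), we obtain
\be
\Lim_t\sum_kf(2k/t)\,\E\langle n_k(t),n_0\rangle=\frac12\int\frac{d^2f(2y)}{dy^2}\,\|y\rho-\varepsilon\|_1\,dy=\int\rho\,f(2\varepsilon/\rho)\,d\nu .
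\ee
The velocities are thus $2\varepsilon/(p_0+p_P)$. Their inverses are the $P$-averages of the inverse velocities of the periodic chains $\xi_{2j}=\xi$. After averaging over scales, this establishes for interacting chains the rule proposed in Ref.~\onlinecite{AGV}.

\section{Consequences for spin and energy transport}
\subsection{Comparison with the clean chain}
By \eqref{main}, the Drude weight does not depend on correlations between the $\xi_{2j}$. It is a convex function of $P$. In particular it never exceeds the $P$-average of the Drude weights of the periodic chains $\xi_{2j}=\xi$.

Let $\chi_P=\int\chi_\xi P(d\xi)\le C$. The Cauchy-Schwarz inequality gives $D(P)\ge2\|\varepsilon\|_1^2/(\chi_0+\chi_P)$, while $D_0\le v\|\varepsilon\|_1$. Together with $p_P\ge0$ this yields
\be
\frac{2D_0^2}{v^2(\chi_0+\chi_P)}\le D(P)\le2D_0 .
\label{compare}
\ee
Hence \emph{a disordered chain is an ideal conductor if and only if the clean chain is}. The lower bound is uniform in the disorder, so no fine-tuning of $P$ can remove the Drude peak.

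Two further bounds follow from $|\varepsilon|\le vp_0$:
\begin{align}
2D_0-D(P)&=2\int\frac{\varepsilon^2\,p_P}{p_0(p_0+p_P)}\,d\nu\le2v^2\chi_P,\label{strong}\\
|D(P)-D(P')|&\le2v^2\|p_P-p_{P'}\|_1\le C\,\E\min(1,|\xi-\xi'|).\label{lip}
\end{align}
In \eqref{lip}, $(\xi,\xi')$ is any pair of random variables with distributions $P$ and $P'$. It shows that $D(P_W)=D_0+O(W)$ at weak disorder.

The $\chi_\xi$ are static quantities. By \eqref{L1}, $\chi_0$ is the variance of the charge per site in the clean chain, and $\chi_0+\chi_\xi$ is its variance per cell in the periodic chain $\xi_{2j}=\xi$.

\subsection{Energy transport}
\label{sec:energy}
We now return to the XXZ chain. In the clean case the total energy current is conserved \cite{ZNP}, and $D_0^{\rm E}$ is its variance per site, which was calculated in Ref.~\onlinecite{KS}. Appendix~\ref{app:pos} gives a short proof that it is strictly positive for all $\beta$ and $h$. By \eqref{compare}, energy transport is ballistic at every non-zero temperature and for every disorder distribution.

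The upper bound in \eqref{compare} is approached at strong disorder. As $\xi\to\pm\infty$,
\be
h_j\to\cos\eta\,(\vec\sigma_{2j-1}\cdot\vec\sigma_{2j+1}-1)\pm\sin\eta\,\sigma^z_{2j}T^z_j .
\ee
This is a clean XXZ bond between two odd sites, twisted about the $z$ axis by an angle $\pm\eta\sigma^z_{2j}$. On a finite open chain the twists are removed by a unitary transformation that commutes with every $\sigma^z_x$. The even sites then decouple. By (F1) the energy variance per cell of the limiting chain is therefore $\chi_0$. By (F2) and (F3) the variance per cell at finite $\xi$ converges to this value, so $\chi_\xi\to0$ as $|\xi|\to\infty$. The same holds in the isotropic chain, where there is no twist. Equation \eqref{strong} now gives
\be
\lim_{W\to\infty}D^{\rm E}(P_W)=2D_0^{\rm E}\qquad\text{for all }\beta,h .
\label{double}
\ee
The factor two in \eqref{compare} is thus optimal.

At $\beta=h=0$ the constants are explicit. The six Pauli strings in $J_x=i[e_x,e_{x+1}]$ give $D_0^{\rm E}=8(1+2\Delta^2)$. The densities $e_x$ are uncorrelated and $e_{2j+1}$ is unitarily equivalent to a clean bond, so $\chi_\xi$ is the variance of $e_{2j}$ (see Appendix~\ref{app:R}). We find
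\be
\chi_\xi=\frac{\sin^4\eta\,(2\cosh^2\xi+\cos^2\eta)}{(\sin^2\eta+\sinh^2\xi)^2},\qquad D^{\rm E}(P_W)=16(1+2\Delta^2)+O(1/W).
\ee

\subsection{Spin transport}
At every temperature, \eqref{compare} reduces the question of ballistic spin transport to the clean chain. At $\beta=0$ the answer there is known.

(i) Let $h\neq0$, so that $m=\omega(\sigma^z_x)\neq0$. The overlap of the spin current with the conserved energy current is proportional to $\Delta m(1-m^2)$, and for $\Delta=0$ the spin current is itself conserved \cite{ZNP}. Hence $D^{\rm S}_0>0$, and $D^{\rm S}(P)>0$ for every $P$.

(ii) Let $h=0$ and $\eta=\pi l/k$, with $l$ and $k$ coprime. In our normalization the quasi-local charges of Refs.~\onlinecite{PI,Prosen} give
\be
D_0^{\rm S}\ge\frac{8\sin^2\eta}{\sin^2(\pi/k)}\Big(1-\frac{k}{2\pi}\sin\frac{2\pi}{k}\Big)\ge\frac{16}{3}\sin^2\eta .
\ee
The second step uses $3\sin y\le y(2+\cos y)$ for $y>0$. The last expression in \eqref{Ddef} is continuous in $\eta$ at fixed $t$, and is never smaller than its limit. The bound $16\sin^2\eta/3$ therefore extends to all $0<\eta<\pi$; this continuity argument is also used in Ref.~\onlinecite{Takasan}. Since $\chi_\xi=1$ here, we obtain
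\be
D^{\rm S}(P)\ge\Big(\frac{16\sin^2\eta}{3v}\Big)^2>0\qquad\text{for every }P .
\ee
This covers zero magnetization, where the bound of Ref.~\onlinecite{EBG} vanishes.

(iii) Let $h=0$ and $\Delta\ge1$. The recent preprint \cite{Takasan} shows that in the clean chain the variance per site of the integrated spin current grows as $t^{4/3+o(1)}$ for $\Delta=1$ and as $t^{1+o(1)}$ for $\Delta>1$. Given that result, $D_0^{\rm S}=0$, and \eqref{compare} implies $D^{\rm S}(P)=0$ for every $P$.

At infinite temperature the disordered chain is therefore an ideal spin conductor precisely when $m\ne0$ or $|\Delta|<1$, whatever the disorder. Only the negative half of this statement relies on Ref.~\onlinecite{Takasan}.

\section{Conclusions}
We have shown that at non-zero temperatures random inhomogeneities affect the Drude weights of an integrable chain only through the averaged density of states in \eqref{main}. Such disorder can neither destroy nor create ballistic transport. For the XXZ chain we deduced ballistic energy transport at all non-zero temperatures, the doubling of the energy Drude weight at strong disorder, and ballistic infinite-temperature spin transport at zero magnetization for $|\Delta|<1$. The functions $p_\xi$ and $\varepsilon$ were constructed from fluctuations of the charge transfer. We have not proved that they coincide with the string data of the thermodynamic Bethe Ansatz, so \eqref{main} does not yet give closed expressions at intermediate disorder. Ground states and perturbations that break the Yang-Baxter equation are not covered.

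\appendix
\section{Exchange of inhomogeneities}
\label{app:R}
Applying the product rule to \eqref{dens}, with $V_{y,y}=1$, gives
\be
e_x(w)=i\gamma\,V_{y,x-1}(0)^\dagger\,\R_{x-1,x}(-w_x)^\dagger\R'_{x-1,x}(-w_x)\,V_{y,x-1}(0).
\ee
This operator is Hermitian and uniformly bounded. If $w_{y'}=0$ for some $y<y'<x$, then $\R_{y'-1,y'}(0)=1$. The gates to the left of $y'$ then commute with all other factors and cancel. Thus $e_x$ does not depend on $y$, and is supported between the last zero before $x$ and $x$ itself. For words with zeros on the odd sites, it is a Lipschitz function of the letters.

To recover \eqref{Hamil}, label the sites $2j-1,2j,2j+1$ by $1,2,3$, and evaluate $\R=\R_{12}$, $b$ and $c$ at $\lambda=-\xi$. The eigenvalues of $\R$ are $1,1,c\pm b$, and its eigenvectors do not depend on $\lambda$. Hence
\be
e_{2j}=\frac{\sin^2\eta\cosh\xi}{\sin^2\eta+\sinh^2\xi}\,[\vec\sigma_1\cdot\vec\sigma_2]_{\Delta_\xi},\qquad e_{2j+1}=\R^\dagger[\vec\sigma_2\cdot\vec\sigma_3]_\Delta\R ,
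\ee
and $e_{2j}$ commutes with $\R$. The sum of the two terms is \eqref{Hamil}, because
\begin{align}
\R^\dagger\sigma_2^+\R&=({\rm Re}\,c+i\,{\rm Im}\,c\;\sigma_1^z)\sigma_2^++({\rm Re}\,b+i\,{\rm Im}\,b\;\sigma_2^z)\sigma_1^+,\nonumber\\
\R^\dagger\sigma_2^z\R&=|c|^2\sigma_2^z+|b|^2\sigma_1^z-{\rm Im}(\bar cb)\,(\vec\sigma_1\times\vec\sigma_2)^z .
\end{align}

For $q=s$, Eq.~\eqref{cov} is immediate. For the energy choose $y<x$ with $w_y=0$. If $z\ge x+1$, the Yang-Baxter equation \eqref{YBE} gives
\be
V^{w'}_{y,z}(\mu)\,\Gamma=\R_{x-1,x}(w_x-w_{x+1})\,V^{w}_{y,z}(\mu).
\ee
The two extra gates do not depend on $\mu$. It follows that $\Gamma$ maps $\sum_{y<z'\le z}e_{z'}(w)$ to the same sum for $w'$. For $z\le x-1$ this is also true, since the sum is unchanged and commutes with $\Gamma$. Differences of these partial sums give \eqref{cov}.

Finally, by \eqref{YBE} and $\R(-\lambda)\R(\lambda)=1$, a product of exchange gates depends only on the initial word and on the permutation performed. A transposition of two equal letters is performed by making them adjacent, applying $\R(0)=1$ and undoing the first step. It therefore gives the identity. Such transpositions generate all finite permutations that fix a word, so $U_{w'w}$ depends only on $w$ and $w'$.

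\section{Estimates on the charge transfer}
\label{app:est}
The charge in $n$ cells of a word with $r=2$ has variance at most $Cn$. Thus $N(n[0]+\sum_{i=1}^n[a_i],0)\le Cn$, and likewise $N(n[0],0)\le Cn$. The triangle inequality gives $N(g,0)\le C|g|$ for all $g$.

By \eqref{cnd} there is a map $\Phi$ from $G\times\mathbb R$ to a real Hilbert space with $\|\Phi(z)-\Phi(z')\|^2=N(z-z')$ \cite{Schoenberg}. The norm of a combination $\sum_ic_i\Phi(z_i)$ with $\sum_ic_i=0$ can be evaluated as a standard deviation in any word that realizes the $z_i$ as cuts, up to a common shift. We smooth the cut over $\ell$ cells containing the letter $a$,
\be
\Phi_a(g,t)=\frac1\ell\sum_{k=0}^{\ell-1}\Phi\big(g+k[0]+k[a],t\big),\qquad\|\Phi_a(g,t)-\Phi(g,t)\|\le C\sqrt\ell .
\label{ramp}
\ee
In the clean chain, $\Phi_0(g,t)-\Phi_0(g,0)$ corresponds to the time integral of an average of $\ell$ currents. Its norm is at most $C|t|/\sqrt\ell$. Hence $N(0,t)^{1/2}\le C\sqrt\ell+C|t|/\sqrt\ell$, and the choice $\ell=\lceil1+|t|\rceil$ completes the proof of \eqref{E1}. In the rest of this appendix $t=0$.

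Let $|a_i-a|\le\delta$ for $i=1,\dots,n$, and put $f=\sum_i([a_i]-[a])$. We claim that
\be
\|\Phi_a(g+f)-\Phi_a(g)\|\le C\delta\,\frac{n+\ell}{\sqrt\ell}.
\label{move}
\ee
Take the word with zeros on the odd sites, the letters $a_i$ on the sites $2\ell,\dots,2\ell+2n-2$, and $a$ on all other even sites. Represent $\Phi_a(g)$ by the average over the cuts after the sites $x=1,3,\dots,2\ell-1$. Now exchange the block of the $a_i$ with the $\ell+n-1$ letters $a$ on the even sites to its left. This adds $f$ to the content of each of the $\ell$ cuts.

The exchange can be done in at most $2(n+\ell)$ layers. Each layer consists of disjoint three-site gates, which turn $(a,0,a_i)$ into $(a_i,0,a)$. Such a gate is
\be
\R_{12}(-a_i)\,\R_{23}(a-a_i)\,\R_{12}(a),
\ee
and differs from the identity by at most $C\delta$. All intermediate words have zeros on the odd sites.

Consider one layer, which takes $w$ to $w'$. By \eqref{cov} the charge to the left of the cut at $x$ is unchanged, unless a gate $\Gamma$ of the layer is centred on $x$. In that case apply $\Gamma$ first and call the resulting word $w''$. The other gates drop out by \eqref{cov}, and the change is
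\be
\Gamma^\dagger\big(q_{x-1}(w'')+q_x(w'')\big)\Gamma-q_{x-1}(w)-q_x(w).
\ee
This operator acts on four sites around $x$ and has norm at most $C\delta$. By (F3), the average of these changes over the $\ell$ cuts has standard deviation at most $C\delta/\sqrt\ell$ in $\omega_w$. Summing over the layers, with (F1) and the triangle inequality, gives \eqref{move}.

Combining \eqref{ramp} and \eqref{move} for $\ell=\lceil\delta n\rceil$ proves \eqref{E2}. In turn, \eqref{E2} shows that for any $\ell$
\be
\|\Phi_a(g)-\Phi_{a'}(g)\|\le C\sqrt{1+\delta\ell}\qquad\text{if }|a-a'|\le\delta .
\label{change}
\ee

To prove \eqref{E3}, let $b_1<\dots<b_K$ be the consecutive multiples of $\delta$ to which a letter in $[-R,R]$ can be rounded. Then $K\le4R/\delta$. Let $f_k$ be the sum of $[a_i]-[b_k]$ over the letters rounded to $b_k$, and let $f=\sum_kf_k$. We join $\Phi(0)$ to $\Phi(f)$ through the points
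\be
\Phi_{b_1}(0),\ \ \Phi_{b_1}(f_1),\ \ \Phi_{b_2}(f_1),\ \ \Phi_{b_2}(f_1+f_2),\ \ \dots,\ \ \Phi_{b_K}(f).
\ee
The first and last steps are bounded by \eqref{ramp}, and the others alternately by \eqref{move} and \eqref{change}. Altogether
\be
N(f,0)^{1/2}\le C\Big(\sqrt\ell+K\sqrt{1+\delta\ell}+\delta\,\frac{n+K\ell}{\sqrt\ell}\Big).
\ee
For $\ell=\lceil\delta^{3/2}n\rceil$ the right-hand side is at most $CR\delta^{1/4}\sqrt n+o(\sqrt n)$. This proves \eqref{E3}.

\section{Positivity of the clean energy Drude weight}
\label{app:pos}
In the clean XXZ chain $D_0^{\rm E}=\sum_x\langle J_x,J_0\rangle$. Suppose that this sum vanishes. Then $X_n=\sum_{|x|\le2n}(J_x-\omega(J_x))$ has $\omega(X_n^2)=o(n)$.

Take $B=\sigma^x_0$ and $A=[\sum_xJ_x,B]$. The local operator $A$ is non-zero, because the total current is a combination of distinct Pauli strings, some of which anticommute with $B$. Let $\tilde B$ be the evolution of $B$ to the imaginary time $-i$ under $\beta H-h\sum_x\sigma^z_x$. It exists, and can be approximated by local operators with an error exponentially small in their range \cite{Araki69}. The KMS condition gives $\omega(A^\dagger[X,B])=\omega(YX)$ for every $X$, where $Y=\tilde BA^\dagger-A^\dagger B$. In particular $\omega(Y)=0$.

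Apply this identity with $X=X_n$ to the translates of $A$, $B$ and $Y$ by $|x|\le n$, and sum. For large $n$,
\be
(2n+1)\,\omega(A^\dagger A)=\omega\Big(\sum_{|x|\le n}Y_x\,X_n\Big)=O(\sqrt n)\,o(\sqrt n),
\ee
by the Cauchy-Schwarz inequality and (F3). Hence $\omega(A^\dagger A)=0$. This is impossible, since KMS states of a spin chain are faithful \cite{BR}. Therefore $D_0^{\rm E}>0$.

\begin{thebibliography}{99}
\bibitem{PWA} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{BAA} D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. {\bf 321}, 1126 (2006).
\bibitem{DWP} D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. {\bf 65}, 88 (1990).
\bibitem{AJ} N. Andrei and H. Johannesson, Phys. Lett. A {\bf 100}, 108 (1984).
\bibitem{KZ} A. Kl\"umper and A. A. Zvyagin, Phys. Rev. Lett. {\bf 81}, 4975 (1998).
\bibitem{EBG} F. H. L. Essler, R. van den Berg and V. Gritsev, arXiv:1802.08827.
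\bibitem{CDY} O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X {\bf 6}, 041065 (2016).
\bibitem{BCDF} B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. {\bf 117}, 207201 (2016).
\bibitem{IN} E. Ilievski and J. De Nardis, Phys. Rev. B {\bf 96}, 081118 (2017).
\bibitem{DS} B. Doyon and H. Spohn, SciPost Phys. {\bf 3}, 039 (2017).
\bibitem{AGV} U. Agrawal, S. Gopalakrishnan and R. Vasseur, arXiv:1903.03122.
\bibitem{RC} C. Rylands and P. Calabrese, arXiv:2303.01779.
\bibitem{WLZY} S. Wang, C. Liang, H. Zhao and Z.-C. Yang, arXiv:2602.09098.
\bibitem{ZNP} X. Zotos, F. Naef and P. Prelov\v sek, Phys. Rev. B {\bf 55}, 11029 (1997).
\bibitem{PI} T. Prosen and E. Ilievski, Phys. Rev. Lett. {\bf 111}, 057203 (2013).
\bibitem{Prosen} T. Prosen, Nucl. Phys. B {\bf 886}, 1177 (2014).
\bibitem{Takasan} K. Takasan, arXiv:2612.51189.
\bibitem{Baxter} R. J. Baxter, Phil. Trans. R. Soc. A {\bf 289}, 315 (1978).
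\bibitem{Doyon} B. Doyon, Commun. Math. Phys. {\bf 391}, 293 (2022).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).
\bibitem{Araki75} H. Araki, Commun. Math. Phys. {\bf 44}, 1 (1975).
\bibitem{Kishimoto} A. Kishimoto, Commun. Math. Phys. {\bf 47}, 167 (1976).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, Vols. 1 and 2 (Springer, 1987 and 1997), Secs. 3.1, 5.3 and 6.2.
\bibitem{KK} Y. Kimura and T. Kuwahara, arXiv:2403.11431. Exponential decay, which we do not need, is proved by T. Bergamaschi and C.-F. Chen, arXiv:2510.08533.
\bibitem{Schoenberg} I. J. Schoenberg, Trans. Amer. Math. Soc. {\bf 44}, 522 (1938).
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes} (Chapman and Hall, 1994), Chap. 2.
\bibitem{BDK} J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, Ann. Inst. H. Poincar\'e B {\bf 2}, 231 (1966).
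\bibitem{KS} A. Kl\"umper and K. Sakai, J. Phys. A {\bf 35}, 2173 (2002).
\bibitem{Araki69} H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969).
\end{thebibliography}
\end{document}
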